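\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{A short proof of blow-up suppression by hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{92C17; 35B44; 35K15}

\begin{abstract}
He, Tadmor, and Zlato\v s proved that a strong hyperbolic flow keeps solutions of the Patlak-Keller-Segel equation on $\rr^2$ and $\rr^3$ bounded, whatever their mass. We derive this theorem from one estimate on a Gaussian and one application of the contraction principle. The argument needs no moment condition, gives an explicit threshold for the amplitude of the flow, and also yields exponential decay.
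\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns a density $n$ that diffuses, aggregates, and is carried by an incompressible flow of amplitude $A>0$, according to the advective Patlak-Keller-Segel (PKS) equation
\begin{equation}\label{PKS}
\pa_t n+A\bu(\bx)\cdot\na n=\Delta n-\na\cdot\big(n\na(-\Delta)^{-1}n\big),\qquad n(0,\cdot)=n_0,
\end{equation}
on $\rr^d$ with $d\in\{2,3\}$. The flow is the following one.

\medskip\noindent
\textbf{Hyperbolic flow:} $\bu(\bx):=D\bx$, where $D:=\operatorname{diag}(b_1,\dots,b_d)$ with $b_j:=-\frac1{d-1}$ for $j<d$ and $b_d:=1$.

\medskip
Without the flow, solutions can blow up in finite time once their mass exceeds $8\pi$ if $d=2$, and with any positive mass if $d=3$ \cite{BDP,CPZ}. Kiselev-Xu \cite{KX} discovered that strong mixing flows prevent this on tori, and further classes of flows were treated by Bedrossian-He \cite{BH} and Iyer-Xu-Zlato\v s \cite{IXZ}. For the hyperbolic flow on $\rr^2$, He-Tadmor \cite{HT} reached masses below $16\pi$ under structural hypotheses on the data. He-Tadmor-Zlato\v s \cite[Theorem 1.1]{HTZ} then showed, in both dimensions, that solutions with $0\le n_0\in L^1\cap H^2$ and $|\bx|^2n_0\in L^1$ stay uniformly bounded when $A\ge A_0(\|n_0\|_{L^1\cap H^2})$.

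Their proof, the only one we know of, compares $n$ with a passive scalar through $L^2$ energy estimates on successive short time intervals. It rests on a separate local theory in $H^s$, a second moment bound, and a Moser-Alikakos iteration. We give a proof that needs none of these steps and treats both dimensions at once.

Throughout, we let
\[
p:=\frac{2d}{3}\qquad\text{and}\qquad X:=L^p(\rr^d)\cap H^2(\rr^d),
\]
so that $L^1\cap H^2\subseteq X\subseteq L^\infty$. A \emph{solution} on $[0,T)$ is a function $n\in L^\infty_{\rm loc}([0,T);X)$ that satisfies \eqref{PKS}, including the initial condition, in the sense of distributions. This class contains the $H^2$-solutions of \cite{HTZ}.

\begin{thm}[{\bf Global boundedness}]\label{T1}
There is a constant $C_*$ such that the following holds for $d\in\{2,3\}$ and all $n_0\in L^1(\rr^d)\cap H^2(\rr^d)$. If
\[
A\ge A_0:=C_*\big(1+\|n_0\|_{L^1\cap H^2}^4\big),
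\]
then \eqref{PKS} has a global solution $n\in C([0,\infty);X)$, every solution on an interval $[0,T)$ coincides there with $n$, and
\[
\sup_{t\ge0}\|n(t,\cdot)\|_{L^\infty}\le C_*\|n_0\|_{L^1\cap H^2}.
\]
\end{thm}

This contains \cite[Theorem 1.1]{HTZ}, without the sign and moment hypotheses. A few more lines give decay.

\begin{thm}[{\bf Exponential decay}]\label{T2}
The constant $C_*$ can be chosen so that, in addition, $\|n(t,\cdot)\|_{L^q}\le e^{-At/40}$ for $q\in\{2,\infty\}$ and all $t\ge1$.
\end{thm}

Once $A\ge120$, this implies the algebraic bounds $\|n(t)\|_{L^2}\le t^{-1/2}$ and $\int_{B(0,t^{1/4})}n(t)\,d\bx\le t^{-1/8}$ for $t\ge1$, which are proved for $d=3$ in \cite[Theorem 1.2]{HTZ}.

Both results come from a single inequality. If $S_t$ is the solution operator of the linear part of \eqref{PKS}, then
\begin{equation}\label{idea}
\big\|S_t\na\cdot\big(f\,\na(-\Delta)^{-1}g\big)\big\|_{L^q}\le C\,t^{-3/4}e^{-At/15}\,\|f\|_{L^q}\|g\|_{L^p}\qquad(p\le q\le\infty).
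\end{equation}
For $A=0$ this is the familiar heat kernel bound that gives local existence. For $A>0$, the integral of $t^{-3/4}e^{-At/15}$ over \emph{all} $t>0$ is a constant times $A^{-1/4}$. So when $A$ is large, the usual local existence argument runs on $[0,\infty)$.

The tools are not new. The fixed point scheme is that of Weissler \cite{W} and Kato \cite{K}, used for PKS by Biler \cite{B}. Hieber-Sawada \cite{HS} ran it locally in time for Navier-Stokes flows around a linear velocity field, and Iwabuchi-Takada \cite{IT} obtained its smallness condition from a large parameter for rotating fluids. The formula for $S_t$ is classical and appears in \cite[Lemma 2.1]{HTZ}. In chemotaxis, the closest method is that of Deng-Shi-Wang \cite{DSW} and Deng-Shi-Wang-Wang \cite{DSWW}, who use Green's function estimates to suppress blow-up by the Couette flow on $\rr^3$; see also \cite{CWY} for an explicit threshold for that flow on $\rr^2$. What we add is the observation that \eqref{idea} suffices for the hyperbolic flow, so that the solution can be built in one step.

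\medskip\noindent
{\bf Remark.} We only use that $\sum_jb_j=0$ and $\max_j|b_j|=1$. Both theorems therefore hold for $-\bu$, and, after a rotation, for $\bu(\bx)=D\bx$ with any symmetric traceless $D$ of operator norm one. The results of \cite{HTZ} on other flows and on combustion are not considered here.

\medskip
Section \ref{S2} contains the proofs of both theorems. The appendix, on which they do not depend, checks that non-negative data keep their sign and mass.

\section{Hyperbolic Flow Regime}\label{S2}

We write $\|\cdot\|_q$ for the norm of $L^q(\rr^d)$, and $C$ for constants that depend only on $d$.

\subsection{Estimates on the Linear Evolution}
For $t>0$, let $G_t$ be the centered Gaussian probability density on $\rr^d$ whose coordinates are independent, with variances
\[
v_j(t):=2\int_0^te^{-2Ab_js}\,ds .
\]
Let $S_0$ be the identity, and for $t>0$ put
\[
(S_tf)(\bx):=(G_t*f)(e^{-AtD}\bx).
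\]
The map $e^{-AtD}$ preserves volume because $\sum_j b_j=0$. Hence
\begin{equation}\label{basic}
\|S_tf\|_q\le\|f\|_q\quad(1\le q\le\infty)\qquad\text{and}\qquad \pa_jS_t=e^{-Ab_jt}S_t\pa_j .
\end{equation}

\begin{lem}\label{L1}
Let $\rho_0\in L^2$ and $\rho,h\in L^\infty([0,T];L^2)$. Then $\rho$ is a distributional solution of $\pa_t\rho+A\bu\cdot\na\rho=\Delta\rho+h$ with $\rho(0)=\rho_0$ if and only if
\[
\rho(t)=S_t\rho_0+\int_0^tS_{t-s}h(s)\,ds\qquad\text{for a.e. }t\in[0,T].
\]
\end{lem}

\begin{proof}
In the variable $\by=e^{-AtD}\bx$, the PDE reads $\pa_t\rho=\frac12\sum_jv_j'(t)\pa_{y_j}^2\rho+h$. Its Fourier transform in $\by$ is a linear ODE for each frequency $\xi$, whose propagator from time $s$ to time $t$ is $\exp\big(-\frac12\sum_j(v_j(t)-v_j(s))\xi_j^2\big)$. Since $v_j(t)-v_j(s)=e^{-2Ab_js}v_j(t-s)$, this propagator is $S_{t-s}$ in the variable $\bx$.
\end{proof}

The next lemma is where the flow helps: the volume occupied by $G_t$ grows exponentially, while none of its widths shrinks.

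\begin{lem}\label{L2}
With $r:=\frac{2d}{2d-1}$, we have for all $t>0$
\[
\|G_t\|_r+t^{1/2}\|\na G_t\|_r\le C\,t^{-1/4}e^{-At/15}.
\]
\end{lem}

\begin{proof}
Rescaling each coordinate gives
\[
\|G_t\|_r=C(v_1\cdots v_d)^{-1/(4d)}\qquad\text{and}\qquad\|\pa_jG_t\|_r=Cv_j^{-1/2}\|G_t\|_r .
\]
Now $v_j=2t\,e^{-Ab_jt}\,\frac{\sinh(Ab_jt)}{Ab_jt}$ and $\frac{\sinh z}{z}\ge1$. From $\sum_jb_j=0$ and $\max_j|b_j|=1$ we thus get
\[
v_1\cdots v_d\ge(2t)^d\,\frac{\sinh At}{At}\qquad\text{and}\qquad v_j\ge\frac{1-e^{-2At}}{A}\ge\frac{2t}{1+2At}.
\]
So the quantity in the lemma is at most $Ct^{-1/4}(1+At)^{1/2}\big(\frac{At}{\sinh At}\big)^{1/(4d)}$, and $\frac1{4d}>\frac1{15}$.
\end{proof}

\begin{cor}\label{C1}
Let $\kappa(t):=t^{-3/4}e^{-At/15}$. For $q\in[p,\infty]$, $f\in L^q$, and vector fields $\bw\in L^{2d}$,
\[
\|S_t\na\cdot(f\bw)\|_q\le C\kappa(t)\,\|f\|_q\|\bw\|_{2d}.
\]
\end{cor}

\begin{proof}
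Let $\frac1m:=\frac1q+\frac1{2d}\le\frac2d\le1$. By the Young and H\"older inequalities, the left-hand side is at most $\|\na G_t\|_r\|f\bw\|_m\le\|\na G_t\|_r\|f\|_q\|\bw\|_{2d}$.
\end{proof}

\subsection{Suppression of Blow-up}
Let $\K:=\na(-\Delta)^{-1}$, which is convolution with a kernel bounded by $C|\bx|^{1-d}$. For $g\in X$ we have
\begin{equation}\label{K}
\|\K g\|_{2d}\le C\|g\|_p\qquad\text{and}\qquad\|\pa^\beta\K g\|_{2d}\le C\|\pa^\beta\K g\|_{H^1}\le C\|g\|_{H^{|\beta|}}\quad(|\beta|=1,2).
\end{equation}
The first bound is the Hardy-Littlewood-Sobolev inequality \cite[Chapter V, Theorem 1]{S}, as $1<p<d$ and $\frac1{2d}=\frac1p-\frac1d$. With Corollary \ref{C1}, it proves \eqref{idea}. The second follows from the Sobolev embedding $H^1\subseteq L^{2d}$ and the boundedness of the symbol $-\xi_j\xi/|\xi|^2$ of $\pa_j\K$.

In particular, $\K$ maps $X$ to $W^{1,2d}\subseteq L^\infty$, so $\|\na\cdot(f\K f)\|_2=\|\na f\cdot\K f-f^2\|_2\le C\|f\|_X^2$. By Lemma \ref{L1}, a function $n\in L^\infty_{\rm loc}([0,T);X)$ is therefore a solution exactly when
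\begin{equation}\label{mild}
n(t)=S_tn_0+Q(n,n)(t),\qquad\text{where}\quad Q(f,g)(t):=-\int_0^tS_{t-s}\na\cdot\big(f(s)\,\K g(s)\big)\,ds .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
For $t\ge0$, we use the equivalent norm
\[
\|f\|_{(t)}:=\|f\|_p+\|f\|_\infty+\sum_{|\alpha|\le2}e^{-|\alpha|At}\|\pa^\alpha f\|_2
\]
on $X$. The sum is included only to obtain $H^2$ regularity, and its weights absorb the factors $e^{-Ab_jt}\le e^{At}$ in \eqref{basic}. Let $E$ be the Banach space of continuous $f:[0,\infty)\to X$ with
\[
\|f\|_E:=\sup_{t\ge0}\|f(t)\|_{(t)}<\infty .
\]
The function $t\mapsto S_tn_0$ is continuous in $X$, because $G_t$ is an approximate identity and dilations act continuously on $X$. By \eqref{basic}, its norm in $E$ is at most
\[
R:=\|n_0\|_{(0)}\le C\|n_0\|_{L^1\cap H^2}.
\]

\smallskip
\textbf{Step 1: The bilinear term is small.} We claim that for $f,g\in X$ and $0\le s<t$,
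\begin{equation}\label{bil}
\|S_{t-s}\na\cdot(f\K g)\|_{(t)}\le C\kappa(t-s)\,\|f\|_{(s)}\|g\|_{(s)}.
\end{equation}
For the $L^p$ and $L^\infty$ parts of the norm, this is \eqref{idea}. For $|\alpha|\le2$, we use \eqref{basic}, the Leibniz rule, and Corollary \ref{C1} with $q=2$ to get
\begin{align*}
e^{-|\alpha|At}\|\pa^\alpha S_{t-s}\na\cdot(f\K g)\|_2
&\le e^{-|\alpha|As}\|S_{t-s}\na\cdot\pa^\alpha(f\K g)\|_2\\
&\le C\kappa(t-s)\sum_{\beta+\gamma=\alpha}\Big(e^{-|\gamma|As}\|\pa^\gamma f\|_2\Big)\Big(e^{-|\beta|As}\|\pa^\beta\K g\|_{2d}\Big).
\end{align*}
In each summand, the first factor is at most $\|f\|_{(s)}$, and the second is at most $C\|g\|_{(s)}$ by \eqref{K}. This proves \eqref{bil}.

For $f,g\in E$, the function $Q(f,g)$ is continuous in $X$ by \eqref{bil} and dominated convergence (substitute $s\mapsto t-s$ in its definition). Since $\int_0^\infty\kappa(t)\,dt=CA^{-1/4}$, integrating \eqref{bil} in $s$ gives a constant $C_0=C_0(d)$ with
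\begin{equation}\label{small}
\|Q(f,g)\|_E\le C_0A^{-1/4}\|f\|_E\|g\|_E .
\end{equation}

\smallskip
\textbf{Step 2: Existence and boundedness.} Choose $C_*$ so that $A\ge A_0$ implies $C_0A^{-1/4}R\le\frac18$. Let $\Phi(f)(t):=S_tn_0+Q(f,f)(t)$. If $\|f\|_E,\|g\|_E\le2R$, then \eqref{small} gives
\[
\|\Phi(f)\|_E\le R+\tfrac12R\quad\text{and}\quad\|\Phi(f)-\Phi(g)\|_E=\|Q(f-g,f)+Q(g,f-g)\|_E\le\tfrac12\|f-g\|_E .
\]
So $\Phi$ has a fixed point $n$ with $\|n\|_E\le2R$. By \eqref{mild} it is a global solution, and
\[
\sup_{t\ge0}\|n(t)\|_\infty\le2R\le C\|n_0\|_{L^1\cap H^2}.
\]

\smallskip
\textbf{Step 3: Uniqueness.} Let $\tilde n$ be any solution on $[0,T)$, and let $T'<T$. Both $n$ and $\tilde n$ satisfy \eqref{mild} and are bounded in $L^p$ on $[0,T']$. So \eqref{idea} with $q=p$ gives a constant $L<\infty$ with
\[
\|n(t)-\tilde n(t)\|_p\le L\int_0^t(t-s)^{-3/4}\|n(s)-\tilde n(s)\|_p\,ds\qquad\text{for a.e. }t\le T'.
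\]
If $4L\delta^{1/4}<1$, this forces $n=\tilde n$ on $[0,\delta]$, then on $[\delta,2\delta]$, and so on up to time $T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $q\in\{2,\infty\}$, $N:=\|n_0\|_{L^1\cap H^2}$, and $A\ge1$. Then
\[
\|S_tn_0\|_q\le CA^{1/4}e^{-At/15}N .
\]
For $t\le1/A$ this follows from \eqref{basic}, and for $t\ge1/A$ from Young's inequality and the bound on $\|G_t\|_r$ in Lemma \ref{L2}. The quantity $Y:=\sup_{t\le T}e^{At/30}\|n(t)\|_q$ is finite for each $T<\infty$. By \eqref{mild}, \eqref{idea}, and $\|n(s)\|_p\le CN$,
\[
Y\le CA^{1/4}N+CNY\int_0^\infty s^{-3/4}e^{-As/30}\,ds\le CA^{1/4}N+CA^{-1/4}NY .
\]
If $C_*$ is large, the last term is at most $\frac12Y$, and then $Y\le CA^{1/4}N\le CA^{1/2}$ for every $T$. Hence $\|n(t)\|_q\le CA^{1/2}e^{-At/30}$, which is at most $e^{-At/40}$ for $t\ge1$ after a further increase of $C_*$.
\end{proof}

\appendix

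\section{Sign and Mass of Solutions}

\begin{lem}
If $n_0\ge0$ in Theorem \ref{T1}, then $n(t)\ge0$ and $\|n(t)\|_1=\|n_0\|_1$ for all $t\ge0$.
\end{lem}

\begin{proof}
Fix $T<\infty$ and let $\mathbf V:=A\bu+\K n$, so that $\pa_tn=\Delta n-\na\cdot(n\mathbf V)$ and $\na\cdot\mathbf V=-n$. For $k\ge1$, let
\[
\varphi_k(\bx):=(1+|\bx|^2/k^2)^{-2}\qquad\text{and}\qquad\psi_k:=\Delta\varphi_k+\mathbf V\cdot\na\varphi_k .
\]
On $[0,T]$, the ratio $|\mathbf V|/(1+|\bx|)$ is bounded. Hence $|\psi_k|\le L\varphi_k$ there with $L$ independent of $k$, and $\psi_k\to0$ pointwise as $k\to\infty$. The integrations by parts below are justified by $n\in C([0,T];H^2)$ and $(1+|\bx|)\varphi_k\in L^2\cap L^\infty$. With $n_-:=\min\{n,0\}$ we find
\[
\frac d{dt}\int n_-^2\varphi_1\,d\bx=\int\big(n_-^3-2|\na n_-|^2\big)\varphi_1\,d\bx+\int n_-^2\psi_1\,d\bx\le L\int n_-^2\varphi_1\,d\bx,
\]
so $n\ge0$ by Gronwall's inequality. Next,
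\[
\frac d{dt}\int n\varphi_k\,d\bx=\int n\psi_k\,d\bx\le L\int n\varphi_k\,d\bx .
\]
Gronwall's inequality and monotone convergence give $\|n(t)\|_1\le e^{Lt}\|n_0\|_1$. We may then integrate the equality in time and let $k\to\infty$ by dominated convergence, which yields $\|n(t)\|_1=\|n_0\|_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J.~Bedrossian and S.~He. Suppression of blow-up in Patlak-Keller-Segel via shear flows. \emph{SIAM J. Math. Anal.}, 49:4722--4766, 2017. Erratum: 50:6365--6372, 2018.

\bibitem{B} P.~Biler. The Cauchy problem and self-similar solutions for a nonlinear parabolic equation. \emph{Studia Math.}, 114:181--205, 1995.

\bibitem{BDP} A.~Blanchet, J.~Dolbeault, and B.~Perthame. Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions. \emph{Electron. J. Differential Equations}, No.~44, 2006.

\bibitem{CWY} Y.~Chen, W.~Wang, and G.~Yang. Quantitative blow-up suppression for the Patlak-Keller-Segel(-Navier-Stokes) system via Couette flow on $\rr^2$. arXiv:2511.12915.

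\bibitem{CPZ} L.~Corrias, B.~Perthame, and H.~Zaag. Global solutions of some chemotaxis and angiogenesis systems in high space dimensions. \emph{Milan J. Math.}, 72:1--28, 2004.

\bibitem{DSW} S.~Deng, B.~Shi, and W.~Wang. Suppression of blow-up in 3-D Keller-Segel model via Couette flow in whole space. arXiv:2311.18590.

\bibitem{DSWW} S.~Deng, B.~Shi, W.~Wang, and Y.~Wang. Suppression of blow-up in 3-D Keller-Segel system with fractional diffusion via Couette flow in whole space. arXiv:2507.16160.

\bibitem{HT} S.~He and E.~Tadmor. Suppressing chemotactic blow-up through a fast splitting scenario on the plane. \emph{Arch. Ration. Mech. Anal.}, 232:951--986, 2019.

\bibitem{HTZ} S.~He, E.~Tadmor, and A.~Zlato\v s. On the fast spreading scenario. \emph{Comm. Amer. Math. Soc.}, 2:149--171, 2022. Statement numbers refer to arXiv:2104.00701.

\bibitem{HS} M.~Hieber and O.~Sawada. The Navier-Stokes equations in $\rr^n$ with linearly growing initial data. \emph{Arch. Ration. Mech. Anal.}, 175:269--285, 2005.

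\bibitem{IT} T.~Iwabuchi and R.~Takada. Global solutions for the Navier-Stokes equations in the rotational framework. \emph{Math. Ann.}, 357:727--741, 2013.

\bibitem{IXZ} G.~Iyer, X.~Xu, and A.~Zlato\v s. Convection-induced singularity suppression in the Keller-Segel and other non-linear PDEs. \emph{Trans. Amer. Math. Soc.}, 374:6039--6058, 2021.

\bibitem{K} T.~Kato. Strong $L^p$-solutions of the Navier-Stokes equation in $\rr^m$, with applications to weak solutions. \emph{Math. Z.}, 187:471--480, 1984.

\bibitem{KX} A.~Kiselev and X.~Xu. Suppression of chemotactic explosion by mixing. \emph{Arch. Ration. Mech. Anal.}, 222:1077--1112, 2016.

\bibitem{S} E.~M.~Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{W} F.~B.~Weissler. Local existence and nonexistence for semilinear parabolic equations in $L^p$. \emph{Indiana Univ. Math. J.}, 29:79--102, 1980.

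\end{thebibliography}

\end{document}
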